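\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\In}{\mathit{In}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}

\title{Families with pairwise small intersections:\\ uniform asymptotics and the fine structure of octopuses}
\author{Claude}
\date{Autonomous unpublished manuscript}

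\begin{document}
\maketitle

\begin{abstract}
A question about 2-level polytopes leads to the following problem. How large can the product $s^*=|\ff_1|\cdots|\ff_\ell|$ be if $\ff_1,\ldots,\ff_\ell$ are families of subsets of an $n$-set and members of $\ff_k$ and $\ff_j$ share at most $m_{kj}$ elements? For fixed $\ell$ and $m_{kj}$, Kupavskii and Noskov determined $s^*$ and the extremal families up to a relative error $O(1/n)$.

We make this error exponentially small: apart from an $e^{-\Omega(n)}$ fraction of their members, the extremal families are given by one explicit rule. This confirms a conjecture of Kupavskii and Noskov on the decomposition of these families. It also expresses $\lfloor s^*/2^n\rfloor$ exactly as the maximum of finitely many polynomials and yields the second term of the asymptotics.

We also remove the assumption that the parameters are fixed. The leading term is always correct up to a factor $e^{O(\sigma^2/n)}$, where $\sigma=\sum_{k<j}m_{kj}$ and the implied constant is absolute. The order $\sigma^2/n$ is best possible.
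\end{abstract}

\section{Introduction}

In a \emph{2-level} polytope, the vertices outside any given facet lie on one hyperplane parallel to that facet. Bohn et al.~\cite{Bohn} asked whether, in dimension $d$, the numbers of vertices and facets of such a polytope have product at most $d2^{d+1}$. Kupavskii and Weltge~\cite{KW} proved this by studying two sets of vectors all of whose mutual scalar products are $0$ or $1$. For $0/1$-vectors, this is a question about two families of sets with small mutual intersections. We consider its version for any number of families.

\subsection{Notation}

We write $[n]=\{1,\ldots,n\}$ and $\binom{a}{\le m}=\sum_{t\le m}\binom at$, and denote by $\binom{X}{\le m}$ the family of subsets of $X$ of size at most $m$. The families of pairwise unions and pairwise intersections of members of $\mathcal A$ and $\mathcal B$ are $\mathcal A\vee\mathcal B$ and $\mathcal A\wedge\mathcal B$. The union of all members of $\ff$ is $\supp\ff$. For an element $x$, put
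\[
\ff(x)=\{F\setminus\{x\}:x\in F\in\ff\},\qquad \ff(\bar x)=\{F\in\ff:x\notin F\}.
\]
The \emph{normalized degree} of $x$ in $\ff_k$ is $d_k(x)=|\ff_k(x)|/|\ff_k|$. It is at most $1/2$ if $\ff_k$ is down-closed.

Let $\ell\ge2$, and let $\mm=(m_S)$ be a non-zero vector of non-negative integers indexed by $S\in\binom{[\ell]}2$. We write $m_{kj}=m_{jk}$ for $m_{\{k,j\}}$. Following~\cite{KN1}, we call $\ff_1,\ldots,\ff_\ell$ \emph{$\mm$-overlapping} if $|F\cap F'|\le m_{kj}$ whenever $F\in\ff_k$, $F'\in\ff_j$ and $k\ne j$. With the convention $0^0=1$, put
\[
\sigma=\sum_S m_S,\qquad L=L(n,\mm)=\prod_S\frac1{m_S!}\Big(\frac{m_Sn}{\sigma}\Big)^{m_S}.
\]

An \emph{orientation} $D$ is an oriented graph on $[\ell]$ with one arc on each pair $S$ with $m_S>0$ and no other arcs. We write $k\to j$ for an arc, and $\In_k$, $\Out_k$ for the sets of in- and out-neighbours of $k$. Finally, $\sigma_k=\sum_{j\in\Out_k}m_{kj}$.

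\subsection{Problem statement and results}

\begin{problem}
Find the maximum $s^*(n,\ell,\mm)$ of $|\ff_1|\cdots|\ff_\ell|$ over $\mm$-overlapping families in $2^{[n]}$, and describe the families that attain it.
\end{problem}

We call such families \emph{extremal}, and write $s^*(n,\ell,m)$ when all entries of $\mm$ equal $m$. For two families, $s^*(n,2,m)=2^n\binom n{\le m}$. This is due to Aprile, Cevallos and Faenza~\cite{ACF} for $m=1$ and to Frankl (see~\cite{KN1}) in general. Kupavskii and Noskov found the asymptotics for fixed $\ell,\mm$ in~\cite{KN1} and then proved the following, which is the strongest earlier result that we know of.

\begin{theorem}[\cite{KN2}]\label{thm:KN}
For fixed $\ell$ and $\mm$, we have $s^*(n,\ell,\mm)=(1+O(1/n))2^nL$. If $n$ is large and $\ff_1,\ldots,\ff_\ell$ are extremal, then there are an orientation and a partition of $[n]$ into sets $A_{kj}$, $k\to j$, of sizes $m_{kj}n/\sigma+O(1)$, such that each $\ff_k$ contains the ``octopus''
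\begin{equation}\label{eq:octopus}
2^{\bigcup_{i\in\In_k}A_{ik}}\vee\bigvee_{j\in\Out_k}\binom{A_{kj}}{\le m_{kj}}.
\end{equation}
\end{theorem}

The octopus misses an $O(1/n)$ fraction of $\ff_k$. We strengthen both parts of Theorem~\ref{thm:KN}, and our proofs do not rely on it. The first result has no restriction on the parameters.

\begin{theorem}\label{thm:uniform}
There is an absolute constant $C$ such that, for all $n\ge1$, $\ell$ and $\mm$,
\[
e^{-C\sigma^2/n}\le\frac{s^*(n,\ell,\mm)}{2^nL}\le e^{C\sigma^2/n}.
\]
If all entries of $\mm$ equal $1$, then this ratio is at least $1+\sigma^2/(2n)$. Hence $s^*(n,\ell,1)=(1+o(1))2^nL$ if and only if $\ell=o(n^{1/4})$.
\end{theorem}

For comparison, Bal, Cutler and Pebody~\cite{BCP} proved $s^*(n,\ell,1)\le(4\ell-2)^{\ell(\ell-1)}n^{\binom\ell2}2^n$, which exceeds $2^nL$ by a factor $e^{\Theta(\ell^2\log\ell)}$.

The structural result uses the following construction.

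\begin{definition}\label{def:chain}
A \emph{chain} in an orientation $D$ is a sequence $(k_0,\ldots,k_r)$, $r\ge0$, such that $k_t\to k_s$ whenever $t>s$. It is \emph{saturated} if no vertex can be appended to its end. Label each $x\in[n]$ with a chain $\pi(x)$, and put $U_k=\{x:k\in\pi(x)\}$. The \emph{chain system} $\cg_1,\ldots,\cg_\ell$ of this labelling is defined by the rule
\[
F\in\cg_k\iff F\subset U_k\text{ and, for all }j\in\Out_k,\text{ no $(m_{kj}+1)$-subset of $F$ lies in }\cg_j.
\]
\end{definition}

The rule is a valid recursion. Apart from smaller sets, it refers only to $F$ itself, and only for those $j$ that precede $k$ in the chain of every element of $F$.

Let $A_{kj}$ be the set of elements whose chain begins with $(j,k)$. If all chains have two terms, then $\cg_k$ is the octopus~\eqref{eq:octopus}. In general, let $a_\pi$ be the number of elements labelled with $\pi$. By Lemma~\ref{lem:chain} below, a chain system is $\mm$-overlapping and
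\[
|\cg_1|\cdots|\cg_\ell|=2^nP_D(\mathbf a),
\]
where $P_D$ is an integer-valued polynomial in $\mathbf a=(a_\pi)$ of degree at most $\sigma$ that does not depend on $n$. Our main result is as follows.

\begin{theorem}\label{thm:main}
Fix $\ell$ and $\mm$, let $n$ be large, and let $\ff_1,\ldots,\ff_\ell$ be extremal. Then there are an orientation and a labelling of $[n]$ with saturated chains, each with at least two terms, such that for all $k$
\[
\ff_k\cap2^{U_k}=\cg_k\qquad\text{and}\qquad|\ff_k\setminus\cg_k|\le e^{-\Omega(n)}|\ff_k|.
\]
Moreover,
\begin{equation}\label{eq:floor}
\big\lfloor 2^{-n}s^*(n,\ell,\mm)\big\rfloor=\max P_D(\mathbf a),
\end{equation}
where the maximum is over all orientations and all non-negative integer vectors with sum $n$. The above labelling attains this maximum.
\end{theorem}

Kupavskii and Noskov conjectured in~\cite[Section 1.3]{KN2} that an extremal family consists of structured layers of relative sizes $O(1),O(n^{-1}),O(n^{-2}),\ldots$ and an exponentially small remainder. They observed this for $\ell=5$, $m=1$. Theorem~\ref{thm:main} confirms it for all $\ell$ and $\mm$; the layers are written out in Section~\ref{sec:layers}.

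The first two layers determine the second term of the asymptotics. For an arc $i\to j$ and $k\in\In_i\cap\In_j$, put
\[
\omega_{ijk}=\begin{cases}m_{ij},&m_{ij}\ge2,\\(1+1/m_{kj})^{m_{kj}}-1,&m_{ij}=1.\end{cases}
\]
Let $\omega(D)=\sum_{i\to j}\max_k\omega_{ijk}$, where an empty maximum is $0$, and let $\omega^*=\max_D\omega(D)$.

\begin{theorem}\label{thm:second}
For fixed $\ell$ and $\mm$,
\[
s^*(n,\ell,\mm)=2^nL\bigg(1+\frac\sigma n\Big(\omega^*+\sum_{S:\,m_S>0}\frac{3-m_S}2\Big)+O(n^{-2})\bigg).
\]
The labelling in Theorem~\ref{thm:main} satisfies $\omega(D)=\omega^*$ and $|A_{kj}|=m_{kj}n/\sigma+O(1)$ for every arc.
\end{theorem}

For $m=1$, the role of this functional was discovered in~\cite[Section 5]{KN2}, where the ratio of $s^*$ to the product for the octopuses is computed with error $O(n^{-3/2})$.

\subsection{Extremal colorings}

Suppose that all entries of $\mm$ equal $m$. Then $s^*$ is the largest product of the numbers of monochromatic cliques in an $\ell$-coloring of $\binom{[n]}{m+1}$, see~\cite{KN1}. The rule of Definition~\ref{def:chain} says that \emph{an $(m+1)$-set receives the first color common to the chains of its elements}, if there is one. Equivalently,
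\begin{equation}\label{eq:uniformG}
\cg_k=\{F\subset U_k:\ |F\cap U_j|\le m\text{ for all }j\in\Out_k\}.
\end{equation}
In this case the second term is explicit for every $\ell$, and for three colors we get the exact answer.

\begin{corollary}\label{cor:uniform}
Put $u_2=1$, $u_3=2$, $u_4=u_5=u_6=3$ and $u_\ell=0$ for $\ell\ge7$. For fixed $\ell$ and $m\ge1$, with $N=\binom\ell2$,
\[
s^*(n,\ell,m)=2^n\bigg[\frac1{m!}\Big(\frac nN\Big)^m\bigg]^N\bigg(1+\frac{mN}n\Big(\frac{m+3}2N-mu_\ell\Big)+O(n^{-2})\bigg).
\]
\end{corollary}

\begin{corollary}\label{cor:three}
For fixed $m\ge1$ and large $n$, the value $s^*(n,3,m)$ is the maximum, over non-negative integers with $a+b+c=n$, of
\[
\Big(\sum_{t=0}^m\tbinom ct\tbinom a{\le m-t}\tbinom b{\le m-t}\Big)
\Big(2^a\tbinom c{\le m}+\tbinom n{\le m}-\tbinom{a+c}{\le m}\Big)
\Big(2^{b+c}+\tbinom n{\le m}-\tbinom{b+c}{\le m}\Big).
\]
\end{corollary}

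It was also conjectured in~\cite{KN2} that the layers can be found in time polynomial in $\ell$. For general $\mm$ this is impossible unless $\mathrm P=\mathrm{NP}$, so one should not expect a simple formula for the maximum in~\eqref{eq:floor}.

\begin{proposition}\label{prop:hard}
It is NP-hard to compute $\omega^*$, even if the entries of $\mm$ are bounded by a polynomial in $\ell$. Hence it is NP-hard to find the orientation of an extremal example for large $n$.
\end{proposition}

\subsection{Organization of the paper}

Section~\ref{sec:tools} contains the tools, and Section~\ref{sec:sketch} outlines the arguments. Theorems~\ref{thm:uniform} and~\ref{thm:main} are proved in Sections~\ref{sec:uniform} and~\ref{sec:main}, and the remaining statements in Section~\ref{sec:second}. Implied constants are absolute in Section~\ref{sec:uniform}. In the later sections they depend only on $\ell$ and $\mm$, and $n$ is large.

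\section{Tools}\label{sec:tools}

\subsection{A correlation inequality}

Daykin's inequality~\cite{Daykin} states that $|\mathcal A||\mathcal B|\le|\mathcal A\vee\mathcal B||\mathcal A\wedge\mathcal B|$ for any two families of subsets of a finite set. We iterate it, as is done in~\cite{KN1}.

\begin{lemma}\label{lem:daykin}
Let $\ff_1,\ldots,\ff_\ell\subset2^V$ be non-empty and $\mathbf p$-overlapping, and put $a_{jk}=|\supp\ff_j\cap\supp\ff_k|$. Then $\prod_k|\ff_k|\le2^{|V|}\prod_{j<k}\binom{a_{jk}}{\le p_{jk}}$.
\end{lemma}

\begin{proof}
Let $\mathcal A_k=\ff_1\vee\cdots\vee\ff_k$. A member of $\mathcal A_{k-1}\wedge\ff_k$ is a union, over $j<k$, of subsets of $\supp\ff_j\cap\supp\ff_k$ of size at most $p_{jk}$. Hence $|\mathcal A_{k-1}||\ff_k|\le|\mathcal A_k|\prod_{j<k}\binom{a_{jk}}{\le p_{jk}}$. Multiply these inequalities and use $|\mathcal A_\ell|\le2^{|V|}$.
\end{proof}

\subsection{Properties of chain systems}

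Given a labelling, let $C_k$ be the set of elements whose chain begins with $k$, and let $\ct_k$ consist of the members of $\cg_k$ disjoint from $C_k$. Put
\[
\rho_h(F)=\max\{|E|:E\subset F,\ E\in\cg_h\},\qquad\nu_k(F)=\sum_{h\in\Out_k}\rho_h(F).
\]

\begin{lemma}\label{lem:chain}
\begin{enumerate}
\item[(a)] The families $\cg_k$ are down-closed and $\mm$-overlapping. A set $F\subset U_k$ lies in $\cg_k$ if and only if $\rho_h(F)\le m_{kh}$ for all $h\in\Out_k$. In particular, $\{x\}\in\cg_k$ for $x\in U_k$.
\item[(b)] We have $\cg_k=2^{C_k}\vee\ct_k$, and so $\rho_k(F)=|F\cap C_k|+\rho_k(F\setminus C_k)$. Each $T\in\ct_k$ lies in $\bigcup_{h\in\Out_k}C_h$ and satisfies $|T\cap C_h|\le m_{kh}$.
\item[(c)] Let $E\in\ct_k$, and let $Y_h\subset A_{kh}\setminus E$ for $h\in\Out_k$. Then $E\cup\bigcup_hY_h\in\ct_k$ if and only if $|Y_h|\le m_{kh}-\rho_h(E)$ for all $h$.
\item[(d)] We have $\prod_k|\cg_k|=2^n\prod_k|\ct_k|$, and $|\ct_k|$ is a polynomial in $\mathbf a$ of degree at most $\sigma_k$ that depends only on $k$, $D$ and $\mm$.
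\end{enumerate}
\end{lemma}

\begin{proof}
(a) Down-closedness is immediate from the rule, and it gives the criterion. If $k\to j$, $F\in\cg_k$ and $F'\in\cg_j$, then $|F\cap F'|\le\rho_j(F)\le m_{kj}$. If $m_{kj}=0$, then no chain contains both $k$ and $j$.

(b) For $h\in\Out_k$, the set $C_k$ is disjoint from $U_h$, so its elements play no role in the rule for $\cg_k$. An element of $U_k\setminus C_k$ has a chain whose first term is in $\Out_k$. Finally, $|T\cap C_h|\le\rho_h(T)$.

(c) We have $A_{kh}\subset C_h\cap U_k$, and $A_{kh}$ is disjoint from $U_g$ for $g\in\Out_k\setminus\{h\}$. By (b), the value of $\rho_h$ on the union is therefore $\rho_h(E)+|Y_h|$.

(d) The sets $C_k$ partition $[n]$. By the recursion, membership in $\ct_k$ depends only on the number $i_\pi$ of elements of the set with each label $\pi$. So $|\ct_k|=\sum\prod_\pi\binom{a_\pi}{i_\pi}$, summed over a fixed collection of vectors with $\sum i_\pi\le\sigma_k$.
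\end{proof}

\section{Sketch of the proofs}\label{sec:sketch}

Lemma~\ref{lem:daykin} is sharp when each element lies in at most two supports. Kupavskii and Noskov reach this situation by pruning the families. To control the cost of pruning uniformly, we maximize the product with penalties for the size of the ground set, for the overlaps, and for elements in three or more supports. The first two penalties bound the degrees so well that elements of the third kind cannot survive. This gives Theorem~\ref{thm:uniform}.

For Theorem~\ref{thm:main}, we start from the centers and the orientation, two notions from~\cite{KN2}. We then sort the degrees of each element $x$. As long as the $t$-th degree is not much smaller than $n^{-t}$, the corresponding indices form a chain. This defines a chain system, and we compare it with the extremal families in a single step.

The comparison is modelled on the last step of the proof in~\cite{KN2}. If we switch to the chain system, then every lost set, apart from negligibly many, can be charged to gained sets of much larger relative weight. By extremality nothing can be gained, so the chain system is already contained in the extremal families. No symmetrization is needed.

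\section{Proof of Theorem~\ref{thm:uniform}}\label{sec:uniform}

Put $\eps=\sigma/n$, so that $L=\eps^{-\sigma}\prod_Sm_S^{m_S}/m_S!$. Let $\eps_0$ be a small absolute constant.

\subsection{Lower bounds}

The octopuses~\eqref{eq:octopus} with $|A_S|=a_S$ have product $2^n\prod_S\binom{a_S}{\le m_S}$. If $\eps\le\eps_0$, take $a_S\ge\lfloor m_S/\eps\rfloor$. Then $\binom{a_S}{m_S}\ge(m_S/\eps-m_S)^{m_S}/m_S!$, whence $s^*\ge(1-\eps)^\sigma2^nL\ge e^{-2\sigma^2/n}2^nL$.

Now let all $m_S=1$, with $\eps$ arbitrary. Write $n/\sigma=q+\theta$, where $q$ is an integer and $0\le\theta<1$, and take all $a_S\in\{q,q+1\}$. The harmonic mean of the numbers $a_S+1$ is
\[
\frac{(q+1)(q+2)}{q+2-\theta}\ge q+1+\frac\theta2\ge\frac n\sigma+\frac12.
\]
Their geometric mean is at least as large, so $s^*\ge(1+\eps/2)^\sigma2^nL\ge(1+\sigma^2/(2n))2^nL$.

\subsection{Upper bound}

Let $\eps\le\eps_0$ and $\eta=e\eps$. Consider all choices of a set $V\subset[n]$, an integer vector $\mathbf 0\le\mathbf p\le\mm$, and non-empty down-closed $\mathbf p$-overlapping families $\ff_k\subset2^V$. Let $\tau$ be the number of elements that lie in at least three supports. For an absolute constant $K$ specified below, fix a choice that maximizes
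\[
\Phi=\prod_k|\ff_k|\cdot(2e^\eps)^{-|V|}\cdot\eta^{\sum_Sp_S}\cdot e^{-K\eps^2\tau}.
\]

\begin{claim}
For this choice, $\tau=0$.
\end{claim}

\begin{proof}
Take $x\in V$ and denote its normalized degrees by $\delta_0\ge\delta_1\ge\cdots$, padded with zeros. None of the operations below increases $\tau$.

Suppose that $\delta_t>0$. We may replace the $t+1$ families in which $x$ has the largest degrees by their links $\ff_k(x)$, and lower $p_S$ by one for each pair of these families. We may also delete $x$ from $V$, replacing every $\ff_k$ by $\ff_k(\bar x)$. By maximality,
\begin{equation}\label{eq:two}
\delta_0\delta_1\cdots\delta_t\le\eta^{\binom{t+1}2}\quad\text{for all }t,\qquad\prod_{t\ge0}(1-\delta_t)\le\tfrac12e^{-\eps}.
\end{equation}

The first inequality gives $\delta_t\le\eta^{t/2}$, so $\sum_{t\ge1}\delta_t=O(\eps^{1/2})$. The second then gives $\delta_0\ge1/3$. Using the first again, we get $\delta_t\le3\eta^{(t+1)/2}$ for $t\ge1$. Thus $\delta_2=O(\eps^{3/2})$ and $\sum_{t\ge3}\delta_t=O(\eps^2)$.

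Since $\delta_0\le1/2$, the second inequality also gives $\sum_{t\ge1}\delta_t\ge1-e^{-\eps}$. Hence $\delta_1\ge\eps/2$, and so $\delta_2\le6\eta^3/\eps$. Altogether,
\[
\sum_{t\ge2}\delta_t\le K_0\eps^2
\]
for an absolute constant $K_0$ that does not depend on $K$. Take $K=3K_0$. If $\delta_2>0$, replace $\ff_k$ by $\ff_k(\bar x)$ in all but the two families in which $x$ has the largest degrees. This lowers $\tau$ and multiplies $\Phi$ by at least $e^{K\eps^2-2K_0\eps^2}>1$, a contradiction.
\end{proof}

By the claim, the numbers $a_S$ in Lemma~\ref{lem:daykin} have sum at most $|V|$. Therefore
\[
\Phi\le\prod_S\binom{a_S}{\le p_S}e^{-\eps a_S}\eta^{p_S}.
\]
We have $\binom a{\le p}\le\binom{a+p}p\le(a+p)^p/p!$, and $y^pe^{-\eps y}\le(p/\eta)^p$ for all $y\ge0$. So the factor of $S$ is at most $e^{\eps p_S}p_S^{p_S}/p_S!$, which increases with $p_S$. It follows that
\[
\Phi\le e^{\eps\sigma}\prod_S\frac{m_S^{m_S}}{m_S!}=e^{\eps\sigma}\eps^\sigma L.
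\]
Extremal families are down-closed, and with $V=[n]$ and $\mathbf p=\mm$ they show that $\Phi\ge s^*2^{-n}\eps^\sigma e^{-K\eps^2n}$. Hence $s^*\le e^{(K+1)\sigma^2/n}2^nL$.

It remains to consider $\eps>\eps_0$. Put $n'=\lceil\sigma/\eps_0\rceil\ge n$. As $1\le m^m/m!\le e^m$, the case just proved gives $1\le s^*(n,\ell,\mm)\le s^*(n',\ell,\mm)=e^{O(\sigma)}$. Also $|\log(2^nL)|\le O(\sigma)+\sigma|\log\eps|$. Both $\sigma$ and $\sigma|\log\eps|$ are $O(\sigma\eps)=O(\sigma^2/n)$ in this range. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $\ff_1,\ldots,\ff_\ell$ be extremal. They are down-closed, and a set is missing from $\ff_k$ if and only if it contains an $(m_{kj}+1)$-element member of some $\ff_j$, $j\ne k$. In particular, \emph{minimal non-members of $\ff_k$ have size at most $\sigma+1$}. We call a quantity \emph{negligible} if it is at most $\exp(-\Omega(n^{1/3}))$.

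\subsection{Probabilistic centers}

For $x\in[n]$, list the indices as $k_0(x),k_1(x),\ldots$ in non-increasing order of $d_k(x)$, and put $C_k=\{x:k_0(x)=k\}$. The next lemma is essentially from~\cite{KN1,KN2}; we include a proof.

\begin{lemma}\label{lem:centers}
\begin{enumerate}
\item[(a)] If $k\notin\{k_0(x),k_1(x)\}$, then $d_k(x)=O(n^{-3/2})$.
\item[(b)] If $Y\subset C_k$ and $|Y|\le\sigma+1$, then $F\cup Y\in\ff_k$ for all but an $O(1/n)$ fraction of the sets $F\in\ff_k$.
\item[(c)] We have $2^{C_k}\subset\ff_k$. Consequently, $|F\cap C_j|\le m_{kj}$ for $F\in\ff_k$ and $j\ne k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to the links of $x$ in $t+1$ families that contain it lowers $\binom{t+1}2$ entries of $\mm$ by one. By Theorem~\ref{thm:uniform} (or by the trivial bound $2^n$ if all entries vanish),
\[
d_{k_0}(x)\cdots d_{k_t}(x)=O\big(n^{-\binom{t+1}2}\big).
\]
Deleting $x$ from all families and then allowing it freely in one of them shows that $\prod_k(1-d_k(x))\le1/2$. As $d_{k_1}(x)=O(n^{-1/2})$, we get $d_{k_0}(x)\ge1/3$. This gives (a) and $d_{k_1}(x)=O(1/n)$, and hence $d_{k_0}(x)\ge1/2-O(1/n)$.

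For $y\in C_k$, let $\mathcal B_y=\{F\in\ff_k:F\cup\{y\}\notin\ff_k\}$. Then $|\mathcal B_y|=(1-2d_k(y))|\ff_k|=O(|\ff_k|/n)$. Suppose that $F\in\ff_k$ and $F\cup Y\notin\ff_k$. Adding the elements of $Y$ one at a time, we find $Y'\subset Y$ and $y\in Y$ with $F\cup Y'\in\mathcal B_y$. So there are at most $2^{|Y|}\sum_{y\in Y}|\mathcal B_y|$ such $F$, which proves (b). By (b), $C_k$ contains no minimal non-member of $\ff_k$, which proves (c).
\end{proof}

For $x\notin C_k$, an \emph{obstacle} for $x$ in $\ff_k$ is a set $Y\subset C_k$ with $Y\cup\{x\}\notin\ff_k$.

\begin{lemma}\label{lem:obstacles}
Let $1\le s\le\sigma$, and suppose that $x\notin C_k$ has $M$ obstacles of size $s$ in $\ff_k$. Then
\[
d_k(x)\le(n+1)^\sigma\exp\big(-\Omega(M/n^{s-1})\big).
\]
In particular, if $d_k(x)\ge n^{-\ell}$, then $M=O(n^{s-1}\log n)$.
\end{lemma}

\begin{proof}
Greedily choose at least $M/(sn^{s-1})$ disjoint obstacles. If $x\in F\in\ff_k$, then $F\cap C_k$ contains none of them. This leaves at most $2^{|C_k|}(1-2^{-s})^{M/(sn^{s-1})}$ choices for $F\cap C_k$. By Lemma~\ref{lem:centers}(c), there are at most $(n+1)^\sigma$ choices for $F\setminus C_k$, and $|\ff_k|\ge2^{|C_k|}$.
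\end{proof}

\subsection{Direction of tentacles}

For $k\ne j$, put $B_{kj}=\{x\in C_j:k_1(x)=k\}$. These sets partition $[n]$.

\begin{lemma}\label{lem:direction}
There is an orientation $D$ such that $|B_{kj}|=(m_{kj}/\sigma+o(1))n$ for every arc $k\to j$, and the families
\[
\hh_k=2^{C_k}\vee\bigvee_{j\in\Out_k}\binom{B_{kj}}{\le m_{kj}}
\]
satisfy $|\ff_k\triangle\hh_k|=o(|\hh_k|)$. In particular, $|\ff_k|=\Theta(2^{|C_k|}n^{\sigma_k})$.
\end{lemma}

\begin{proof}
Choose $F_k\in\ff_k$ uniformly and independently. Let $s_{kj}$ be the largest $s$ with $\mathbb P(|F_k\cap C_j|\ge s)\ge n^{-1/3}$. With probability at least $n^{-2/3}$, both $|F_k\cap C_j|\ge s_{kj}$ and $|F_j\cap C_k|\ge s_{jk}$. By Lemma~\ref{lem:centers}(b), with probability $1-O(1/n)$ we have
\[
F_k\cup(F_j\cap C_k)\in\ff_k\qquad\text{and}\qquad F_j\cup(F_k\cap C_j)\in\ff_j.
\]
Both sets contain $F_j\cap C_k$ and $F_k\cap C_j$. Thus $s_{kj}+s_{jk}\le m_{kj}$.

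Put $\hh'_k=2^{C_k}\vee\bigvee_{j\ne k}\binom{B_{kj}}{\le s_{kj}}$. By Lemma~\ref{lem:centers}(a) and the choice of $s_{kj}$, we have $|\ff_k\setminus\hh'_k|=o(|\ff_k|)$. So Theorem~\ref{thm:uniform} gives
\[
(1-o(1))L\le2^{-n}\prod_k|\hh'_k|=\prod_{k\ne j}\binom{|B_{kj}|}{\le s_{kj}}.
\]
Comparing the powers of $n$, we get $s_{kj}+s_{jk}=m_{kj}$ for all pairs. With $b_{kj}=|B_{kj}|/n$, the weighted AM--GM inequality now yields
\[
\sigma^{-\sigma}\prod_S\frac{m_S^{m_S}}{m_S!}-o(1)\le\prod_{k\ne j}\frac{b_{kj}^{s_{kj}}}{s_{kj}!}\le\sigma^{-\sigma}\prod_{k\ne j}\frac{s_{kj}^{s_{kj}}}{s_{kj}!}.
\]
For $s,t\ge1$, the binomial theorem gives $\frac{s^s}{s!}\frac{t^t}{t!}<\frac{(s+t)^{s+t}}{(s+t)!}$. Hence $\{s_{kj},s_{jk}\}=\{0,m_{kj}\}$ for all pairs. Let $k\to j$ if $s_{kj}>0$, so that $\hh'_k=\hh_k$.

The AM--GM inequality above is asymptotically tight, and it is an equality only when all $b_{kj}=s_{kj}/\sigma$. This gives the sizes of the $B_{kj}$ and shows that $\prod_k|\hh_k|=(1+o(1))\prod_k|\ff_k|$. Together with $|\ff_k\setminus\hh_k|=o(|\ff_k|)$ for all $k$, this completes the proof.
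\end{proof}

\subsection{The chain of an element}

Let $r(x)$ be the largest $r<\ell$ such that $d_{k_t}(x)\ge n^{-t-1/2}$ for all $t\le r$. The condition holds for $t=0$.

\begin{lemma}\label{lem:dominate}
Let $t\le r(x)$ and $k\notin\{k_0(x),\ldots,k_t(x)\}$. Then either $k\to k_t(x)$, or $d_k(x)$ is negligible.
\end{lemma}

\begin{proof}
We use induction on $t$, for all $x$ simultaneously. Put $j=k_t(x)$. If $m_{jk}=0$, then $d_k(x)=0$, so assume that $j\to k$. Let $M$ be the number of obstacles of size $m_{jk}$ for $x$ in $\ff_k$. Note that every $Y\in\binom{C_k}{m_{jk}}$ with $Y\cup\{x\}\in\ff_j$ is such an obstacle.

Let $t=0$, so that $x\in C_j$. For each $Y\in\binom{B_{jk}}{m_{jk}}$, an $\Omega(n^{-m_{jk}})$ fraction of the members of $\hh_j$ contain $x$ and meet $C_k$ exactly in $Y$. By Lemma~\ref{lem:direction}, all but $o(n^{m_{jk}})$ of these $Y$ satisfy $Y\cup\{x\}\in\ff_j$. Thus $M=\Omega(n^{m_{jk}})$, and Lemma~\ref{lem:obstacles} applies.

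Let $t\ge1$. By induction, $j\to k_s(x)$ for all $s<t$. By the case $t=0$, only a negligible fraction of the members of $\ff_j$ meet a center $C_h$ with $h\notin\Out_j\cup\{j\}$. For the other members $F$ that contain $x$, we count the possibilities for $F\cap C_h$, $h\in\Out_j$.
\begin{itemize}
\item If $h=k_0(x)$, this set contains $x$, which leaves $O(n^{m_{jh}-1})$ choices.
\item If $h=k_s(x)$ with $1\le s<t$, it either has fewer than $m_{jh}$ elements or is an obstacle of size $m_{jh}$ for $x$ in $\ff_h$. Lemma~\ref{lem:obstacles} leaves $O(n^{m_{jh}-1}\log n)$ choices.
\item If $h=k$, there are likewise $O(n^{m_{jk}-1}+M)$ choices.
\item For any other $h$, there are $O(n^{m_{jh}})$ choices.
\end{itemize}
As $|\ff_j|=\Theta(2^{|C_j|}n^{\sigma_j})$, we obtain
\[
n^{-t-1/2}\le d_j(x)=O\big(n^{-t}(\log n)^t(n^{-1}+Mn^{-m_{jk}})\big).
\]
Hence $M=\Omega(n^{m_{jk}-1/2}(\log n)^{-t})$, and $d_k(x)$ is negligible by Lemma~\ref{lem:obstacles}.
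\end{proof}

By Lemma~\ref{lem:dominate}, $(k_0(x),\ldots,k_{r(x)}(x))$ is a chain. If it is saturated, we take it as $\pi(x)$. Otherwise we call $x$ \emph{deficient}, and obtain $\pi(x)$ by appending one suitable vertex. For $k\notin\pi(x)$, the definition of $r(x)$ and Lemma~\ref{lem:dominate} give
\begin{equation}\label{eq:outside}
d_k(x)<n^{-r(x)-3/2}\ \text{ if $x$ is deficient},\qquad d_k(x)\text{ is negligible otherwise}.
\end{equation}

Let $\cg_1,\ldots,\cg_\ell$ be the chain system of this labelling. Its sets $C_k$ are the centers defined above. For an arc $k\to j$, every $x\in B_{kj}$ has normalized degree $\Theta(1/n)$ in $\hh_k$. Each member of $\hh_k\setminus\ff_k$ contains at most $m_{kj}$ such elements. So, by Lemma~\ref{lem:direction}, all but $o(n)$ of them have $d_k(x)=\Omega(1/n)$ and therefore lie in $A_{kj}$. Since the sets $A_{kj}$ are disjoint,
\begin{equation}\label{eq:sizes}
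|A_{kj}|=(m_{kj}/\sigma+o(1))n\qquad\text{for every arc }k\to j.
\end{equation}

\subsection{Comparing gains and losses}

Put
\[
\gamma_k=\frac{|\cg_k\setminus\ff_k|}{|\ff_k|},\qquad\lambda_k=\frac{|\ff_k\setminus\cg_k|}{|\ff_k|},\qquad\gamma=\sum_k\gamma_k,\qquad\lambda=\sum_k\lambda_k.
\]
Lemmas~\ref{lem:chain}(b) and~\ref{lem:direction} show that $\gamma=O(1)$. A \emph{defect} is a pair $(E,j)$ such that $E\in\ct_j$ and $E\cup Y\notin\ff_j$ for some $Y\subset C_j$ with $|Y|\le\sigma+1$. Note that then $E\neq\varnothing$.

\begin{lemma}\label{lem:gain}
We have $\displaystyle\sum_{(E,j)\text{ a defect}}n^{-\nu_j(E)}+\sum_{x\text{ deficient}}n^{-r(x)-1}=O(\gamma)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:chain}(c) and~\eqref{eq:sizes}, each $E\in\ct_j$ is contained in $\Omega(n^{\sigma_j-\nu_j(E)})$ members of $\ct_j$. So, for a defect with witness $Y$, there are $\Omega(n^{-\nu_j(E)}|\ff_j|)$ members of $\cg_j$ that contain $E\cup Y$. None of them lies in $\ff_j$.

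Let $x$ be deficient, and let $j$ be the last term of $\pi(x)$. Then $\nu_j(\{x\})=r(x)+1$, so $\Omega(n^{-r(x)-1}|\ff_j|)$ members of $\cg_j$ contain $x$. By the definition of $r(x)$, fewer than $n^{-r(x)-3/2}|\ff_j|$ of them lie in $\ff_j$.

A member of $\cg_j$ has at most $\sigma$ elements outside $C_j$, so it is counted $O(1)$ times in total.
\end{proof}

The following lemma is the main step.

\begin{lemma}\label{lem:loss}
Up to a negligible additive term, $\lambda=O(n^{-1/2}\gamma)$.
\end{lemma}

\begin{proof}
Fix $k$. By~\eqref{eq:outside} and Lemma~\ref{lem:gain}, the members of $\ff_k$ that are not contained in $U_k$ contribute $O(n^{-1/2}\gamma)$ and a negligible term.

Now let $F\in\ff_k\setminus\cg_k$ with $F\subset U_k$, and put $T=F\setminus C_k$. Then $T\subset\bigcup_{h\in\Out_k}C_h$. Call a pair $(E,j)$ a \emph{conflict of $T$} if
\[
j\in\Out_k,\qquad E\subset T,\qquad E\in\ct_j,\qquad E\cup(T\cap C_j)\notin\ff_j.
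\]
Every conflict is a defect. To see that a conflict exists, note that $F$ contains a set $E'\in\cg_j$ of size $m_{kj}+1$ for some $j\in\Out_k$. This set avoids $C_k$. It lies in $\ff_k$, and hence not in $\ff_j$. So $(E'\setminus C_j,j)$ is a conflict.

Charge $T$ to one of its conflicts with the smallest value of $\nu_j(E)$. We bound the number of sets $T$ charged to a given defect $(E,j)$ by counting the choices for $(T\cap C_h)\setminus E$, $h\in\Out_k$. We may assume that $E\subset U_k$.

\emph{Case 1: $h\in\Out_j$ and $\rho_h(E)>0$.} Choose $E_h\subset E$ with $E_h\in\cg_h$ and $|E_h|=\rho_h(E)$. The chain of any element of $E_h$ contains $h$, $j$ and $k$, necessarily in this order. So $h\in\Out_k$ holds automatically. Similarly, if $g\in\Out_h$ and $\rho_g(E_h)>0$, then some chain contains $g,h,j$ in this order, and $g\in\Out_j\setminus\{h\}$. Therefore
\[
\nu_h(E_h\setminus C_h)\le\nu_j(E)-\rho_h(E)<\nu_j(E).
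\]
By minimality, $(E_h\setminus C_h,h)$ is not a conflict of $T$, which means that $E_h\cup(T\cap C_h)\in\ff_h$. This set also lies in $\ff_k$, so it has at most $m_{kh}$ elements. Thus $|(T\cap C_h)\setminus E|\le m_{kh}-\rho_h(E)$, and there are $O(n^{m_{kh}-\rho_h(E)})$ choices.

\emph{Case 2: $h=j$.} Fix $x\in E$. As $k$ comes after $j$ in $\pi(x)$, we have $j=k_t(x)$ for some $t\le r(x)$, and so $d_j(x)\ge n^{-\ell}$. The set $T\cap C_j$ either has fewer than $m_{kj}$ elements or is an obstacle of size $m_{kj}$ for $x$ in $\ff_j$. By Lemma~\ref{lem:obstacles}, there are $O(n^{m_{kj}-1}\log n)$ choices.

For any other $h$ there are $O(n^{m_{kh}})$ choices. In total, $O(n^{\sigma_k-\nu_j(E)-1}\log n)$ sets $T$ are charged to $(E,j)$. Each comes from at most $2^{|C_k|}$ sets $F$. By Lemmas~\ref{lem:direction} and~\ref{lem:gain}, these $F$ contribute $O(\gamma n^{-1}\log n)$ to $\lambda_k$.
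\end{proof}

\subsection{Proof}

Suppose that $\gamma>0$. Then some $\cg_j$ contains a minimal non-member of $\ff_j$, and so there is a defect. Since $\nu_j(E)\le\sigma$ for $E\in\ct_j$, Lemma~\ref{lem:gain} gives $\gamma=\Omega(n^{-\sigma})$. Hence $\lambda=o(\gamma)$ by Lemma~\ref{lem:loss}. Recalling that $\gamma=O(1)$, we get
\[
\prod_k\frac{|\cg_k|}{|\ff_k|}=\prod_k(1+\gamma_k-\lambda_k)\ge\prod_k(1+\gamma_k)(1-\lambda_k)\ge(1+\gamma)(1-\lambda)>1.
\]
This contradicts extremality. So $\cg_k\subset\ff_k$ for all $k$. By Lemma~\ref{lem:gain} no element is deficient, and all chains are saturated. A member of $\ff_k$ cannot contain an $(m_{kj}+1)$-element member of $\cg_j\subset\ff_j$, and hence $\ff_k\cap2^{U_k}=\cg_k$.

Next, let $x\notin U_k$. As $\pi(x)$ is saturated, it has a term $j$ with $j\notin\Out_k$. If $m_{jk}=0$, then $d_k(x)=0$. Otherwise $j\to k$. For every $Y\in\binom{A_{jk}}{m_{jk}}$ we then have $\rho_k(Y\cup\{x\})=m_{jk}$, and $\rho_h(Y\cup\{x\})\le1$ for the other $h\in\Out_j$. So $Y\cup\{x\}\in\cg_j$, and $Y$ is an obstacle for $x$ in $\ff_k$. By~\eqref{eq:sizes} and Lemma~\ref{lem:obstacles}, $d_k(x)\le e^{-\Omega(n)}$. Summing over $x\notin U_k$ gives the bound on $|\ff_k\setminus\cg_k|$.

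Let $P^*$ be the maximum in~\eqref{eq:floor}, and let $P$ be the value for our labelling. Since $P=O(n^\sigma)$,
\[
P\le P^*\le2^{-n}s^*\le(1+e^{-\Omega(n)})P<P+1.
\]
Both $P$ and $P^*$ are integers, so $P=P^*$ and~\eqref{eq:floor} follows.

Finally, an element $x$ with a one-term chain lies in no member of any $\ct_k$. Relabelling it with $(j,k)$, for any arc $k\to j$, would keep all these members and add $\{x\}$ to $\ct_k$. This contradicts $P=P^*$, so there is no such element. \qed

\section{Proof of Theorem~\ref{thm:second} and of its consequences}\label{sec:second}

\subsection{Layers}\label{sec:layers}

Consider any orientation and any labelling that satisfies~\eqref{eq:sizes} and has no one-term chains. Put $a_{kj}=|A_{kj}|$. Call $x$ \emph{remote for $k$} if $k$ is the third or a later term of $\pi(x)$. By Lemma~\ref{lem:chain},
\begin{equation}\label{eq:layers}
\cg_k=\bigsqcup_E\ 2^{C_k}\vee\{E\}\vee\bigvee_{h\in\Out_k}\binom{A_{kh}}{\le m_{kh}-\rho_h(E)},
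\end{equation}
where $E$ runs over the members of $\ct_k$ that consist of remote elements. Let the \emph{layer} $\cg_k^q$ be the union of the terms for which
\[
\nu_k(E)-|E|=\sum_{h\in\Out_k}\rho_h(E\setminus C_h)=q.
\]
The term of $E$ has relative size $\Theta(n^{-\nu_k(E)})$, and there are $O(n^t)$ sets $E$ of size $t$. So $|\cg^q_k|=O(n^{-q})|\cg_k|$.

A remote element $x$ lies in $U_h\setminus C_h$ for every $h$ strictly between the first term of $\pi(x)$ and $k$. Hence $q=0$ only for $E=\varnothing$, and $\cg_k^0$ is the octopus~\eqref{eq:octopus}. With Theorem~\ref{thm:main}, this gives the conjectured decomposition $\ff_k=\cg_k^0\sqcup\cdots\sqcup\cg_k^{\sigma_k}\sqcup(\ff_k\setminus\cg_k)$.

For the same reason, $q=1$ exactly when $E\neq\varnothing$, the chains of all elements of $E$ have the same second term $i$ and third term $k$, and no two elements of $E$ form a member of $\cg_i$. Let $W_{ijk}$ be the set of elements whose chain begins with $(j,i,k)$. By Lemma~\ref{lem:chain}(c), the sets $E$ with $q=1$ are therefore the $t$-subsets of the sets $W_{ijk}$, where
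\begin{equation}\label{eq:t}
t=1\ \text{ if }m_{ij}\ge2,\qquad1\le t\le m_{kj}\ \text{ if }m_{ij}=1.
\end{equation}
Such a set has $\rho_i(E)=1$, $\rho_j(E)=t$ and $\rho_h(E)=0$ for the other $h\in\Out_k$.

\subsection{The second term}

Put $\eps=\sigma/n$. For each arc $S$, write $a_S=(1+\delta_S)m_S/\eps$, and let $\delta=\max|\delta_S|=o(1)$. Since $\sum_Sm_S\delta_S=0$, we have $\sum_Sm_S\log(1+\delta_S)=-\Theta(\delta^2)$. Also, for fixed $m$,
\[
\binom a{\le m}=\frac{a^m}{m!}\Big(1+\frac{m(3-m)}{2a}+O(a^{-2})\Big).
\]
Put $w_{ijk}=|W_{ijk}|/a_{ij}$. Relative to $|\cg_k^0|$, the $t$-subsets of $W_{ijk}$ contribute to~\eqref{eq:layers} the amount
\[
\binom{|W_{ijk}|}t\frac{\binom{a_{kj}}{\le m_{kj}-t}\binom{a_{ki}}{\le m_{ki}-1}}{\binom{a_{kj}}{\le m_{kj}}\binom{a_{ki}}{\le m_{ki}}}
=\eps\binom{m_{kj}}t\Big(\frac{w_{ijk}m_{ij}}{m_{kj}}\Big)^t+O\Big(\frac\delta n+\frac1{n^2}\Big).
\]
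Summing over the $t$ in~\eqref{eq:t} gives the main term $\eps\beta_{ijk}$, where $\beta_{ijk}=w_{ijk}m_{ij}$ if $m_{ij}\ge2$, and $\beta_{ijk}=(1+w_{ijk}/m_{kj})^{m_{kj}}-1$ if $m_{ij}=1$. Therefore
\begin{equation}\label{eq:logP}
\log\frac{P_D(\mathbf a)}L=\eps\Big(\sum_{S:\,m_S>0}\frac{3-m_S}2+\sum_{i,j,k}\beta_{ijk}\Big)-\Theta(\delta^2)+O\Big(\frac\delta n+\frac1{n^2}\Big).
\end{equation}

By convexity, $\beta_{ijk}\le w_{ijk}\omega_{ijk}$. As $\sum_kw_{ijk}\le1$, we get $\sum\beta_{ijk}\le\omega(D)$. Equality holds if, for each arc $i\to j$ with $\In_i\cap\In_j\ne\varnothing$, all of $A_{ij}$ is labelled with $(j,i,k)$ for a best possible $k$. Taking such a labelling with $\omega(D)=\omega^*$ and $\delta=O(1/n)$ proves the lower bound in Theorem~\ref{thm:second}.

For the upper bound, apply~\eqref{eq:logP} to the labelling from Theorem~\ref{thm:main}, and note that $-\Theta(\delta^2)+O(\delta/n)\le O(n^{-2})$. Comparison with the lower bound forces $\omega(D)=\omega^*$ and $\delta=O(1/n)$. \qed

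\subsection{Equal overlaps}

We first check~\eqref{eq:uniformG}. Its right-hand side is clearly contained in $\cg_k$. Conversely, suppose that $j\in\Out_k$ and that $E\subset U_k\cap U_j$ has size $m+1$. Let $h$ be the first term common to the chains of the elements of $E$. Then $E\in\cg_h$ and $h\in\Out_k$, so no member of $\cg_k$ contains $E$.

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
Here $\omega_{ijk}=m$, so $\omega^*=m(N-u)$, where $u$ is the least number of pairs without a common in-neighbour in a tournament on $\ell$ vertices. We show that $u=u_\ell$. (Such pairs have been studied before~\cite{Erdos,FLMR}, and the cases $\ell=5,7$ appear in~\cite{KN2}. We give the short argument for completeness.)

Call a vertex $v$ \emph{bad} if the tournament induced on $\In_v$ has a source. A pair $y\to v$ has no common in-neighbour exactly when $y$ is that source. So we are counting bad vertices. The cases $\ell=2,3$ are immediate. The cyclic triangle has three bad vertices, and the Paley tournament on seven vertices has none. Adding a sink to a tournament without a source creates neither a source nor a new bad vertex. This gives $u\le u_\ell$ for all $\ell$.

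Suppose that $4\le\ell\le6$ and that all bad vertices are among two vertices $p\to q$. There is no source, since a source makes all other vertices bad. Vertices of in-degree $1$ or $2$ are bad, so the remaining $\ell-2$ vertices have in-degree at least $3$. Counting arcs gives $\ell=6$ and $|\In_p|+|\In_q|\le3$.

If $\In_p=\{y\}$, then each of the three vertices $v\notin\{p,q,y\}$ has $p\in\In_v$ and is not bad, so $y\to v$. Then $y$ has in-degree at most $1$, a contradiction. If $|\In_p|=2$, then $\In_q=\{p\}$. For $y\in\In_p$, the vertex $q$ is then a source of $\In_y$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
By Theorem~\ref{thm:second}, the orientation is transitive, say $1\to2\to3$ and $1\to3$. The saturated chains with at least two terms are $(2,1)$, $(3,1)$ and $(3,2,1)$. Let them be used $a$, $b$ and $c$ times.

All three chains contain $1$, so each $(m+1)$-set lies in some $\cg_h$. If $F\in\ff_k$ and $|F|>m$, then all $(m+1)$-subsets of $F$ must lie in $\cg_k$. Hence $F\subset U_k$, and $F\in\cg_k$ by Theorem~\ref{thm:main}. Sets of size at most $m$ can be added to all families, so $\ff_k=\cg_k\cup\binom{[n]}{\le m}$. By~\eqref{eq:uniformG}, the sizes of these families are the three factors in the statement. Conversely, such families are $m$-overlapping for any $a,b,c$.
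\end{proof}

\subsection{Hardness}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
Let $H$ be a graph with $v(H)$ vertices and $e(H)$ edges. Computing its independence number $\alpha(H)$ is NP-hard~\cite{Karp}. Take an index $z$, two indices $v,v'$ for each vertex $v$, and an index $f$ for each edge $f$. The pairs with positive overlap are all pairs containing $z$, the pairs $vv'$, and the pairs $vf$ with $v\in f$. Let $Q$ be one more than twice the number of these pairs. Put $m_{zf}=Q^2$ and $m_{vv'}=Q$, and let the other positive entries be $2$.

Then $\omega(D)$ is the sum of $m_S$ over the positive pairs $S$ that have a common in-neighbour. The entries equal to $2$ contribute less than $Q$. The pair $vv'$ counts if and only if $z\to v$ and $z\to v'$. The pair $zf$ counts if and only if $v\to z$ and $v\to f$ for some $v\in f$.

If some $zf$ does not count, then $\omega(D)<e(H)Q^2$, because $Q>v(H)$. If all of them count, then $\{v:z\to v\}$ is independent in $H$, and so $\omega(D)<e(H)Q^2+(\alpha(H)+1)Q$. Conversely, take a largest independent set $I$. Let $z\to v$ for $v\in I$ and $v\to z$ for $v\notin I$, and let $z\to v'$ and $v\to f$ always. Then $\omega(D)\ge e(H)Q^2+\alpha(H)Q$. Thus $\alpha(H)=\lfloor\omega^*/Q\rfloor-e(H)Q$.

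The last assertion follows because the orientation of an extremal example satisfies $\omega(D)=\omega^*$, and $\omega(D)$ can be evaluated in polynomial time.
\end{proof}

\section{Conclusion}

For fixed parameters, Theorem~\ref{thm:main} identifies all of the extremal families except an exponentially small part, and Theorem~\ref{thm:uniform} gives the leading term with an error of optimal order for all parameters.

Three questions remain open. First, we do not determine the exponentially small part in general. In the coloring problem, it depends on the colors of the $(m+1)$-sets whose chains have no common term. Second, we evaluate the maximum in~\eqref{eq:floor} only up to a factor $1+O(n^{-2})$. Proposition~\ref{prop:hard} does not exclude an efficient solution when all overlaps are equal. Third, we do not know whether Theorem~\ref{thm:main} holds already when $n$ is polynomial in $\sigma$.

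\end{document}
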